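\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
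\newcommand{\Bead}{\operatorname{Bead}}
\newcommand{\Hook}{\operatorname{Hook}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\allowdisplaybreaks

\begin{document}

\title{Butler positivity for wreath Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda,\mu$ be partitions that differ by moving one cell without changing its colour modulo $r\geq 2$, and let $z$ be the ratio of the weights of its two positions. We determine the form that Butler's positivity takes for Haiman's wreath Macdonald polynomials: the quotient
\[
\frac{z^eH_\mu-H_\lambda}{z-1}
\]
is Schur positive or Schur negative whenever $e$ lies outside an explicit interval, whose endpoints are best possible. We also prove a wreath analogue of the $n!/k$ formula, in which coloured Eulerian numbers appear.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\geq 2$. We identify a partition $\lambda$ with its set of cells $(a,b)\in\Z_{\geq0}^2$, $a<\lambda_{b+1}$. The cell $\square=(a,b)$ has \emph{weight} $w_\square=q^at^b$, \emph{content} $c(\square)=a-b$, and \emph{colour} $c(\square)\bmod r$. Set
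\[
T_\lambda=\prod_{\square\in\lambda}w_\square,\qquad
\Bead(\lambda)=\{\lambda_k-k+1\colon k\geq 1\}.
\]
For $1\leq j\leq r$, the set $\{k\colon j+rk\in\Bead(\lambda)\}$ is a translate of $\Bead(\lambda^{(j)})$ for a unique partition $\lambda^{(j)}$. These partitions form the $r$-quotient of $\lambda$. A \emph{block} consists of all partitions with a given $r$-core and a given value of $n=\sum_j|\lambda^{(j)}|$.

Take alphabets $X^{(j)}$ indexed by $j\in\Z/r$. As $\lambda$ runs over a block, the products
\[
\bs_\lambda=\prod_{j=1}^r s_{\lambda^{(j)}}[X^{(j)}]
\]
are the Frobenius characteristics of the irreducible representations of $\Gamma_n=(\Z/r)\wr S_n$. Call $f=\sum_\lambda f_\lambda\bs_\lambda$ \emph{Schur positive} if every $f_\lambda$ lies in $\Z_{\geq0}[q^{\pm1},t^{\pm1}]$, and \emph{Schur negative} if $-f$ is Schur positive. Replacing each $\bs_\lambda$ by the dimension of its representation turns $f$ into a series $\Hilb(f)$, whose value at $q=t=1$ we denote by $\dim f$.

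The \emph{wreath Macdonald polynomial} $H_\lambda$ of Haiman \cite{HaimanSurvey} is defined by the conditions
\begin{equation}\label{eq:def}
\begin{aligned}
H_\lambda\big|_{X^{(j)}\mapsto X^{(j)}-qX^{(j+1)}}&\in\operatorname{span}\{\bs_\mu\colon \mu\geq\lambda\},\\
H_\lambda\big|_{X^{(j)}\mapsto X^{(j)}-t^{-1}X^{(j+1)}}&\in\operatorname{span}\{\bs_\mu\colon \mu\leq\lambda\},
\end{aligned}
\end{equation}
together with the requirement that $s_{(n)}[X^{(0)}]$ have coefficient $1$. Here the substitutions are plethystic, $\mu$ runs over the block of $\lambda$, and the order is dominance. Bezrukavnikov and Finkelberg \cite{BF} proved Haiman's conjecture that $H_\lambda$ exists and is Schur positive, with $\dim H_\lambda=r^nn!$. See Orr and Shimozono \cite{OS} for a survey. (Some sources number the alphabets in the opposite direction.)

Suppose that $\lambda$ and $\mu$ are obtained by deleting two different corners of one partition. Butler \cite{Butler} conjectured a relation between their ordinary modified Macdonald polynomials, which amounts to
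\begin{equation}\label{eq:butler}
\widetilde H_\lambda=M+T_\lambda N,\qquad \widetilde H_\mu=M+T_\mu N,\qquad M,N\text{ Schur positive}.
\end{equation}
Bergeron and Garsia \cite{BG} predicted that the analogue of $M$ for $k$ corners is the character of a module of dimension $n!/k$. In the wreath setting, $\lambda$ and $\mu$ lie in the same block exactly when the two corners have the same colour. This leads to the following question.

\begin{problem}\label{prob}
What are the analogues of Butler's positivity and of the $n!/k$ formula for wreath Macdonald polynomials whose partitions differ by moving cells of one colour?
\end{problem}

\begin{remark}\label{rem:history}
(1) For ordinary Macdonald polynomials, Kim, Lee and Oh \cite{KLO} proved monomial positivity in \eqref{eq:butler}. Guo, Kang and Xiong \cite{GKX} proved Butler's conjecture by restricting Haiman's Procesi bundle \cite{Haiman2001} to a projective line and taking its Harder--Narasimhan filtration. We use this technique at the end of our proof. The case of $k$ corners is treated by Guo, Kang, Su and Xiong \cite{GKSX}; see also Khoroshkin and Makedonskyi \cite{KM}. We know of no earlier result on Problem \ref{prob}, nor of a conjectural answer in print.

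(2) The relation \eqref{eq:butler} itself is false for $r\geq2$. For instance, let $r=2$, and let $\lambda$ be obtained by adding to $(2,1)$ a cell of weight $w\in\{q^2,qt,t^2\}$. Substitution in \eqref{eq:def} shows that
\begin{align*}
H_\lambda={}&w\,s_{11}[X^{(0)}]+qt\,w^{-1}s_2[X^{(1)}]\\
&+s_2[X^{(0)}]+(q+t)\,s_1[X^{(0)}]s_1[X^{(1)}]+qt\,s_{11}[X^{(1)}].
\end{align*}
For any two of these partitions, the function $N$ determined by \eqref{eq:butler} has coefficients of both signs.
\end{remark}

In this note we answer Problem \ref{prob} for every $r\geq2$ and every block. Fix a colour $i\in\{0,\ldots,r-1\}$ and a partition with $u\geq1$ addable and $v\geq1$ removable cells of colour $i$. Let $\cC$ be the family of the $\binom{u+v}{v}$ partitions that contain exactly $v$ of these $u+v$ cells and agree with the given partition elsewhere. They lie in one block. Each $\lambda\in\cC$ has a set $\mathrm{Add}(\lambda)$ of $u$ addable cells and a set $\mathrm{Rem}(\lambda)$ of $v$ removable cells of colour $i$. Put
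\[
e_+=u-\delta_{i,0},\qquad e_-=1-v-\delta_{i,0},
\]
and for $m\in\Z$ define
\[
I_m=\sum_{\lambda\in\cC}\ \frac{T_\lambda^m\,H_\lambda}{\prod_{\square\in\mathrm{Rem}(\lambda)}\prod_{\blacksquare\in\mathrm{Add}(\lambda)}(1-w_\blacksquare/w_\square)}.
\]
If $u=1$, then $\cC$ arises by deleting one of $k=v+1$ corners from a fixed partition. In that case $(-1)^{k-1}I_{-k}$ is, up to a monomial, the expression of Bergeron and Garsia with $H_\lambda$ in place of $\widetilde H_\lambda$. Finally, the coloured Eulerian numbers $E_r(D,j)$ are defined by
\begin{equation}\label{eq:euler}
\sum_{m\geq0}(rm+1)^Dy^m=\frac{\sum_{j=0}^DE_r(D,j)\,y^j}{(1-y)^{D+1}}.
\end{equation}
They count the elements of $\Gamma_D$ by descents \cite{Stein}.

\begin{theorem}\label{thm:main}
For every family $\cC$ as above, the following hold.
\begin{enumerate}
\item Let $\lambda,\mu\in\cC$ differ by moving one cell, and put $z=T_\lambda/T_\mu$. For $e\in\Z$, the quotient
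\[
\frac{z^eH_\mu-H_\lambda}{z-1}
\]
is Schur positive if $e\geq e_+$ and Schur negative if $e\leq e_-$. For the two largest members of $\cC$ in dominance order, both conditions are also necessary.

\item The function $I_m$ is Schur positive if $m\geq -e_+$, and $(-1)^{uv}I_m$ is Schur positive if $m<-e_+$. Moreover,
\begin{equation}\label{eq:dim}
\dim I_m=r^nn!\,\frac{(m+e_++1/r)^{uv}}{\prod_{a=1}^u\prod_{b=1}^v(a+b-1)}.
\end{equation}

\item Suppose that $u=1$ or $v=1$, and put $D=u+v-1$. The unique functions $M_0,\ldots,M_D$ such that
\[
H_\lambda=\sum_{j=0}^DT_\lambda^{\,e_+-j}M_j\qquad\text{for all }\lambda\in\cC
\]
are Schur positive, and
\[
\dim M_j=\frac{r^nn!}{r^DD!}\,E_r(D,j).
\]
\end{enumerate}
\end{theorem}

By part (1), the original relation \eqref{eq:butler} holds for all pairs in $\cC$ that differ in one cell if and only if $u=v=1$ and $i\neq0$. Its two pieces then have dimensions $(r-1)r^{n-1}n!$ and $r^{n-1}n!$. The example in Remark \ref{rem:history} has $i=0$, $u=2$ and $v=1$, and its three pieces have dimensions $1,6,1$. The theorem concerns characters; we make no claim about intersections of submodules.

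The argument of \cite{GKX} starts from the global generation of the Procesi bundle, which fails for wreath products. We show instead that, in large characteristic, the restriction of the wreath Procesi bundle to a certain Grassmannian is a sum of summands of the Frobenius direct image of one line bundle. The model for this statement is the description by Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} of differential operators along the zero section of a cotangent bundle.

\section{The specialization \texorpdfstring{$t=q^{-1}$}{t=1/q}}

The numerical parts of Theorem \ref{thm:main} come from the case $t=q^{-1}$, where $H_\lambda$ is explicit. The first lemma is the known hook formula for this case (compare \cite{Gordon,OS}), and we prove it to fix the normalization.

Let $\Hook(\lambda)$ be the multiset of the $n$ numbers $rh$, where $h$ runs over the hook lengths of $\lambda^{(1)},\ldots,\lambda^{(r)}$. Equivalently, it lists the differences $b-g$ over all pairs $g<b$ with $b\in\Bead(\lambda)$, $g\notin\Bead(\lambda)$ and $b\equiv g\pmod r$. Set
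\[
\beta(\lambda)=\sum_{j=1}^r\ \sum_{\square\in\lambda^{(j)}}\Big(\frac{r\,c(\square)}2+j-\frac{r+1}2\Big).
\]

\begin{lemma}\label{lem:hook}
For $q=t^{-1}=\exp(\varepsilon)$, we have
\[
\Hilb(H_\lambda)=r^nn!\;q^{\beta(\lambda)}\prod_{\eta\in\Hook(\lambda)}\frac{\sinh(\eta\varepsilon/2)}{\eta\,\sinh(\varepsilon/2)}.
\]
In particular, the exponents of this Laurent polynomial in $q$ have mean $\beta(\lambda)$, and the extreme ones are $\beta(\lambda)\pm\frac12\sum_\eta(\eta-1)$.
\end{lemma}

\begin{proof}
At $t=q^{-1}$ the two substitutions in \eqref{eq:def} coincide, so they send $H_\lambda$ to a multiple of $\bs_\lambda$. Hence
\[
H_\lambda=C\cdot\bs_\lambda\big|_{X^{(j)}\mapsto\sum_{k\geq0}q^kX^{(j+k)}}
\]
for a scalar $C$. The coefficient of $s_{(n)}[X^{(0)}]$ is obtained by setting $X^{(0)}=1$ and all other alphabets equal to $0$. Writing $\mathsf n(\rho)=\sum_k(k-1)\rho_k$, we get
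\[
C^{-1}=\prod_{j=1}^rs_{\lambda^{(j)}}\Big[\frac{q^{r-j}}{1-q^r}\Big]
=\frac{\prod_jq^{(r-j)|\lambda^{(j)}|+r\,\mathsf n(\lambda^{(j)})}}{\prod_\eta(1-q^\eta)}.
\]
Also $\Hilb(H_\lambda)=C(1-q)^{-n}\dim\bs_\lambda$ and $\dim\bs_\lambda=r^nn!/\prod_\eta\eta$. The formula follows because the hook lengths of a partition $\rho$ add up to $2\,\mathsf n(\rho)+|\rho|+\sum_{\square\in\rho}c(\square)$.
\end{proof}

Put $K=u+v$, and let $c_1<\cdots<c_K$ be the contents of the $K$ cells that vary in $\cC$. Write $\lambda_S$ for the member of $\cC$ that contains the cells indexed by a $v$-element subset $S\subset\{1,\ldots,K\}$, and let $c_S=\sum_{a\in S}c_a$. Define
\[
s=\frac{u-v}2+\frac1r-\delta_{i,0},\qquad \sigma=s+\frac K2=e_++\frac1r.
\]

\begin{lemma}\label{lem:abacus}
The multiset $\Hook(\lambda_S)$ is the union of $\{|c_a-c_b|\colon a\in S,\ b\notin S\}$ and a multiset independent of $S$. The number $\beta(\lambda_S)-s\,c_S$ is independent of $S$.
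\end{lemma}

\begin{proof}
Adding a cell of content $c$ moves a bead from $c$ to $c+1$. So only the two runners
\[
R_-=\{k\colon i+rk\in\Bead(\lambda_S)\},\qquad R_+=\{k\colon i+1+rk\in\Bead(\lambda_S)\}
\]
depend on $S$. Write $c_a=i+rk_a$. The level $k_a$ belongs only to $R_+$ if $a\in S$, and only to $R_-$ otherwise. Every other level belongs to both runners or to neither, independently of $S$.

For two levels $k<k'$, count the runners with a gap at $k$ and a bead at $k'$. This count is independent of $S$ unless $\{k,k'\}=\{k_a,k_b\}$. In that case it is $1$ if exactly one of $a,b$ lies in $S$, and $0$ otherwise. This proves the first claim.

Write $R_\pm=\Bead(\lambda_S^{(j_\pm)})+\ell_\pm$. The indices $j_\pm\in\{1,\ldots,r\}$ and the shifts $\ell_\pm$ do not depend on $S$, and
\[
j_+-j_-=1-r\delta_{i,0},\qquad \ell_--\ell_+=|R_-\setminus R_+|-|R_+\setminus R_-|=u-v.
\]
Replace $a\in S$ by some $b\notin S$ with $b>a$. Then $\lambda_S^{(j_+)}$ gains a ribbon with contents $k-\ell_+$, for $k_a\leq k<k_b$, and $\lambda_S^{(j_-)}$ loses a ribbon with contents $k-\ell_-$, for the same $k$. Thus $\beta$ increases by
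\[
(k_b-k_a)\Big(\frac{r(u-v)}2+1-r\delta_{i,0}\Big)=s\,(c_b-c_a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
As $q=t^{-1}$ tends to $1$, the series $\Hilb(I_m)$ tends to the right-hand side of \eqref{eq:dim}.
\end{lemma}

\begin{proof}
We have $1-q^{c_b-c_a}=2q^{(c_b-c_a)/2}\sinh((c_a-c_b)\varepsilon/2)$, and $\sum_{a\in S,b\notin S}(c_a-c_b)$ differs from $Kc_S$ by a constant. So Lemmas \ref{lem:hook} and \ref{lem:abacus} give
\[
\Hilb(I_m)=r^nn!\;C(\varepsilon)\sum_S\frac{\exp\big((m+\sigma)\,c_S\,\varepsilon\big)}{\varepsilon^{uv}\prod_{a\in S,\,b\notin S}(c_a-c_b)},
\]
where $C(\varepsilon)\to1$ as $\varepsilon\to0$. By localization in the equivariant cohomology of the Grassmannian, the sum $\sum_Sc_S^k/\prod(c_a-c_b)$ vanishes for $k<uv$. For $k=uv$ it equals the degree of the Grassmannian, which is $(uv)!/\prod_{a=1}^u\prod_{b=1}^v(a+b-1)$. Expanding the exponential finishes the proof.
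\end{proof}

\section{Quiver varieties and proof of Theorem \ref{thm:main}}

Let $\kk$ be an algebraic closure of $\mathbb F_p$, where $p$ is large compared with $r$ and with the size of the partitions in $\cC$. We write $\Fr\colon Y\to Y^{(1)}$ for the Frobenius morphism of a $\kk$-scheme $Y$. Since $p\nmid|\Gamma_n|$, the representations of $\Gamma_n$ over $\kk$ are labelled as over $\mathbb C$.

Let $V=\bigoplus_{j\in\Z/r}V_j$, where $\dim V_j$ is the number of cells of colour $j$ in a member of $\cC$. Let $\MM$ be the space of quadruples $(x,y,\iota,\jmath)$, where $x,y\in\End V$ have degrees $1$ and $-1$, $\iota\in V_0$ and $\jmath\in V_0^*$. This is a symplectic representation of $G=\prod_jGL(V_j)$, with moment map $\mm=[x,y]+\iota\jmath$. Let $N\subset\mm^{-1}(0)$ be the open set where $\iota$ generates $V$. The map $\mm$ is smooth along $N$, and $N$ is a principal $G$-bundle over the \emph{cyclic quiver variety} $\fX=N/G$, which is smooth of dimension $2n$. The points of $\fX$ are the $\Z/r$-graded ideals $I\subset\kk[x,y]$ with $\kk[x,y]/I\cong V$. The two-dimensional torus $T$ acts so that $x^ay^b$ has weight $q^at^b$. Its fixed points are the monomial ideals $I_\lambda$ for $\lambda$ in the block. As $\fX$ is defined over $\mathbb F_p$, the same description applies to $\fX^{(1)}$.

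We recall the quantization of $\fX$; see \cite{BFG,BF,Losev}. Let $\DD$ be the Weyl algebra generated over $\kk[\hbar]$ by $\MM^*$, with relations $ff'-f'f=\hbar\{f,f'\}$. The $p$-th powers of the generators are central, and they make $\DD$ a vector bundle of algebras on $\MM^{(1)}\times\mathbb A^1$. At $\hbar=0$ it is $\Fr_*\cO_\MM$, and for $\hbar\neq0$ its fibers are matrix algebras. Given $\chi\in\mathbb F_p^r$ and $\xi\in\fg=\operatorname{Lie}G$, let $\widehat\xi\in\DD$ be the symmetrization of the quadratic Hamiltonian of $\xi$, minus $\hbar\sum_j\chi_j\operatorname{tr}\xi_j$. Then $[\widehat\xi,f]=\hbar\,\xi\cdot f$ for all $f\in\DD$, and
\begin{equation}\label{eq:pcurv}
\widehat\xi^{\,p}-\hbar^{p-1}\widehat{\xi^{[p]}}\quad\text{is central and vanishes on }N^{(1)}\times\mathbb A^1.
\end{equation}
We use two sheaves.
\begin{itemize}
\item The sheaf $\cQ$ is the restriction of $\DD/\DD\,\widehat\fg$ to $N^{(1)}\times\mathbb A^1$. It is $G$-equivariant, and $\fg$ acts on each of its fibers.
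\item For $c\in\kk^\times$, the sheaf of algebras $\cA_c$ on $\fX^{(1)}$ consists of the $G$-invariant sections of $\cQ|_{\hbar=c}$. Rescaling $\MM$ identifies $\cA_c$ with the pullback of $\cA_1$ by an element of $T$.
\end{itemize}

Our input is the construction of the wreath Procesi bundle by Bezrukavnikov and Kaledin \cite{BK}, with the determination of its fibers in \cite{BF}. An exposition is given by Losev \cite{Losev}.

\begin{theorem}[\cite{BK,BF}]\label{thm:input}
For infinitely many primes $p$, there are a parameter $\chi$ and a $(T\times\Gamma_n)$-equivariant vector bundle $\cP=\bigoplus_\tau\tau\otimes\cP_\tau$ on $\fX^{(1)}$, where $\tau$ runs over the irreducible representations of $\Gamma_n$, with the following properties.
\begin{enumerate}
\item[(a)] The fiber of $\cP$ at $I_\lambda$ has bigraded Frobenius characteristic $H_\lambda$.
\item[(b)] On the formal neighbourhood of the locus of ideals supported at the origin, $\cA_1$ is isomorphic to $\sEnd(\cE)$ or to $\sEnd(\cE^\vee)$, where
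\[
\cE=\bigoplus_\tau\cP_\tau^{\oplus m_\tau}\qquad\text{and}\qquad \lim_{p\to\infty}\frac{m_\tau}{p^n}=\frac{\dim\tau}{r^nn!}.
\]
\end{enumerate}
\end{theorem}

Property (b) records how $\cP$ is built. The parameter $\chi$ is chosen so that the global sections of $\cA_1$ are the $\Gamma_n$-invariants in the Weyl algebra of $\kk^{2n}$, and $\cP$ is obtained from a splitting bundle of $\cA_1$ by Morita equivalence. Up to duality and a twist by a linear character, $m_\tau$ is the multiplicity of $\tau$ in the simple module $\kk[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$ of that Weyl algebra. The Brauer character of this module is $O(p^{n-1})$ away from the identity, which gives the limit.

The construction is often phrased for the dimension vector $(n,\ldots,n)$, with a stability condition that depends on the core. Reflection functors identify that model with ours and only change $\chi$. Indeed, reduction at one vertex produces twisted differential operators on a Grassmannian, and the reflection regards a Grassmannian of quotients as a Grassmannian of subspaces; see \cite[Section 2]{BL}.

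We now attach to $\cC$ one of the Grassmannians of Nakajima \cite{Nakajima}. Let $\kappa$ and $\nu$ be the intersection and the union of the members of $\cC$. The space $J=I_\kappa/I_\nu$ has as a basis the $K$ varying cells. It is concentrated in colour $i$, so it is killed by $x$ and $y$. Therefore
\[
Z=\{I\colon I_\nu\subset I\subset I_\kappa,\ \dim I_\kappa/I=v\}\subset\fX
\]
is the Grassmannian of $v$-dimensional quotients of $J$. Its points are supported at the origin, and its $T$-fixed points are the $I_\lambda$ with $\lambda\in\cC$. We linearize the Pl\"ucker bundle $\cO_Z(1)$ as $\det(\kk[x,y]/I)$, so that it has weight $T_\lambda$ at $I_\lambda$.

Write $G=G_i\times G'$ with $G_i=GL(V_i)$, and let $\fg_i=\operatorname{Lie}G_i$. For $j\neq i$, fix a basis of $V_j$ indexed by the cells $(a,b)\in\kappa$ of colour $j$. The corresponding vectors $x^ay^b\iota\in V_j$ are the columns of a square matrix. Together these matrices define a map
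\[
\gamma\colon\MM\longrightarrow\prod_{j\neq i}\End V_j,
\]
which is $G_i$-invariant and $G'$-equivariant. It takes values in $G'$ at the points of $N$ over $Z$. Let $Y$ be the set of those points over $Z$ at which $\gamma=1$. Then $Y\to Z$ is a principal $G_i$-bundle.

\begin{lemma}\label{lem:lagrangian}
There is a decomposition $\MM=L\oplus L^-$ into $G_i$-stable Lagrangian subspaces with the following property. There are an open subset $L^\circ\subset L$ with a free $G_i$-action, and a $G_i$-invariant map $\pi\colon L^\circ\to\Sigma$ to a smooth variety, such that $L^\circ/G_i\to\Sigma$ is a Grassmann bundle and $Y=\pi^{-1}(o)$ for a point $o\in\Sigma$.
\end{lemma}

\begin{proof}
Put $W=V_{i-1}\oplus V_{i+1}\oplus\kk^{\delta_{i,0}}$. Collect the arrows at the vertex $i$ into
\[
A=(x,y,\iota)\colon W\to V_i,\qquad B=(y,-x,\jmath)\colon V_i\to W,
\]
omitting $\iota$ and $\jmath$ if $i\neq0$. Then $\MM=\Hom(W,V_i)\oplus\Hom(V_i,W)\oplus\MM'$, where $G_i$ acts trivially on the symplectic space $\MM'$. The $i$-th component of $\mm$ is $AB$.

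Let $\overline V_i$, $\overline A$, $\overline B$ be the corresponding data for $\kk[x,y]/I_\kappa$. The map $\overline A$ is surjective. The map $\overline B$ is injective, because $\kappa$ has no removable cell of colour $i$. At a point of $Y$, the map $A$ is surjective and $B$ factors through $\overline V_i$. Hence $\varphi=BA=\overline B\,\overline A$ is constant on $Y$. So is the component $z'\in\MM'$, since it can be computed in $\kk[x,y]/I_\kappa$. Let $W_1=\operatorname{im}\varphi$, and choose a complement $W_2$ in $W$. On $Y$ we have $\operatorname{im}B=W_1$, and so $A|_{W_1}=0$.

Choose a Lagrangian decomposition $\MM'=L'\oplus L''$ with $z'\in L'$, and set
\begin{align*}
L&=\Hom(W_2,V_i)\oplus\Hom(V_i,W_1)\oplus L',\\
L^-&=\Hom(W_1,V_i)\oplus\Hom(V_i,W_2)\oplus L''.
\end{align*}
Let $L^\circ\subset L$ be the locus where $A\colon W_2\to V_i$ and $BA\colon W_2\to W_1$ are surjective. Let $\Sigma$ be the product of $L'$ with the variety of surjections $\psi\colon W_2\to W_1$, and let $\pi$ record the $L'$-component and $BA$. A $G_i$-orbit in a fiber of $\pi$ is the same as a subspace $\ker A\subset\ker\psi$ of codimension $\dim V_i-\dim W_1=v$. Thus $L^\circ/G_i\to\Sigma$ is a Grassmann bundle.

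Take $o=(z',\varphi|_{W_2})$, so that $Y\subset\pi^{-1}(o)$. Applying $(x,y,\iota)$ in $\kk[x,y]/I_\nu$ gives a map $\ker\varphi/W_1\to J$. It is surjective, because each varying cell is $x$ or $y$ times a cell of $\kappa$. Its source has dimension $\dim W-2\dim\overline V_i$. This is the number of addable cells of colour $i$ of $\kappa$ minus the number of removable ones, which is $K$. So the map is an isomorphism. It identifies $\pi^{-1}(o)/G_i$ with $Z$, and therefore $Y=\pi^{-1}(o)$.
\end{proof}

The next lemma compares the reductions by $G$ and by $G_i$.

\begin{lemma}\label{lem:compare}
There are $c\in\kk^\times$ and $G_i$-invariant elements $f_1,\ldots,f_\rho\in\DD$, with $\rho=p^{\dim G'}$, such that the following hold in a neighbourhood of $Y^{(1)}\times\{c\}$.
\begin{enumerate}
\item[(a)] The sheaf $\cQ$ is a vector bundle of rank $p^{\dim N}$, and the fiberwise invariants $\cQ^\fg\subset\cQ^{\fg_i}$ are subbundles.
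\item[(b)] The map $(\cQ^\fg)^{\oplus\rho}\to\cQ^{\fg_i}$, $(a_k)\mapsto\sum_kf_ka_k$, is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (a) near a point $(\zeta,0)$ with $\zeta\in N^{(1)}$. Let $U$ be the $\kk[\hbar]$-algebra generated by $\fg$, with relations $\xi\xi'-\xi'\xi=\hbar[\xi,\xi']$ and $\xi^p=\hbar^{p-1}\xi^{[p]}$. It is free of rank $p^{\dim G}$ over $\kk[\hbar]$. By \eqref{eq:pcurv}, it acts by right multiplication on the restriction of $\DD$ to $N^{(1)}\times\mathbb A^1$. The fiber of $\DD$ at $(\zeta,0)$ is a truncated polynomial ring in local coordinates on $\MM$. Since $\mm$ is smooth along $N$, its components can be taken among these coordinates, so this fiber is free over $U/\hbar U$. A basis of the fiber lifts to a basis in a neighbourhood. Hence $\cQ$ is free of rank $p^{\dim\MM-\dim G}=p^{\dim N}$ there.

At $\hbar=0$ we have $\cQ=\Fr_*\cO_N$. As $N$ is a principal $G$-bundle, the fibers of $\Fr_*\cO_N$ are free modules over the restricted enveloping algebra of $\fg$. In any module over this algebra, the image of a nonzero left integral is contained in the invariants, with equality for free modules. The dimension of that image is lower semicontinuous in families, while the dimension of the invariants is upper semicontinuous. So both are constant near $(\zeta,0)$, and $\cQ^\fg$ is a subbundle. The same argument applies to $\fg_i$.

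Next consider (b). The entries of $\gamma$ have degree less than $p$, so symmetrization lifts them to $G_i$-invariant elements of $\DD$. Let $f_1,\ldots,f_\rho$ be the ordered monomials in these lifts with all exponents less than $p$. The open subset of $N$ where $\gamma\in G'$ is isomorphic to $G'\times N_1$, where $N_1=N\cap\gamma^{-1}(1)$. Over this subset, at $\hbar=0$,
\[
\cQ^{\fg_i}=\Fr_*\cO_{G'}\boxtimes(\Fr_*\cO_{N_1})^{\fg_i},\qquad
\cQ^{\fg}=\cO_{G'^{(1)}}\boxtimes(\Fr_*\cO_{N_1})^{\fg_i}.
\]
The monomials $f_k$ form a basis of $\Fr_*\cO_{G'}$. This proves (b) along $Y^{(1)}\times\{0\}$.

The points of $Y^{(1)}\times\mathbb A^1$ near which (a) and (b) hold form a $G_i$-stable open set. Its image in $Z^{(1)}\times\mathbb A^1$ is open and contains $Z^{(1)}\times\{0\}$. Since $Z$ is complete, it contains $Z^{(1)}\times\{c\}$ for all but finitely many $c$.
\end{proof}

\begin{theorem}\label{thm:frobenius}
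For the bundle $\cE$ of Theorem \ref{thm:input}, there is an integer $d$ such that
\[
\cE|_{Z^{(1)}}\cong\big(\Fr_*\cO_Z(d)\big)^{\oplus p^{\,n-uv}}.
\]
\end{theorem}

\begin{proof}
Note that $n\geq uv$ by Lemma \ref{lem:abacus}. Take $L$ and $c$ from Lemmas \ref{lem:lagrangian} and \ref{lem:compare}. The algebra $\DD/(\hbar-c)$ acts on $\kk[L]$: linear forms vanishing on $L^-$ act by multiplication, and those vanishing on $L$ act by constant vector fields. Thus $\Fr_*\cO_L$ is a bundle of simple modules over $L^{(1)}\times\{c\}$. For $\xi\in\fg_i$, the operator $c^{-1}\widehat\xi$ differs from the natural action of $\xi$ on $\kk[L]$ by an $\mathbb F_p$-multiple of $\operatorname{tr}\xi$. We twist the action of $G_i$ on $\kk[L]$ by a power of the determinant so that the two ag ree.

Let $\cS$ be the restriction of $\Fr_*\cO_L$ to $Y^{(1)}$, and let $S$ be one of its fibers. Write $S^\fg\subset S^{\fg_i}$ for the common kernels of the operators $\widehat\xi$, for $\xi$ in $\fg$ and in $\fg_i$ respectively. The corresponding fiber of $\DD$ is $\End S$, so that of $\cQ$ is $\Hom(S^\fg,S)$. On the latter, $\xi$ acts by left multiplication by $c^{-1}\widehat\xi$. Hence the fibers of $\cQ^\fg$ and $\cQ^{\fg_i}$ are $\End(S^\fg)$ and $\Hom(S^\fg,S^{\fg_i})$. Lemma \ref{lem:compare} now says that
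\[
\dim S^\fg=p^{\dim N-\dim L}=p^n
\]
and that $(f_1,\ldots,f_\rho)\colon(S^\fg)^{\oplus\rho}\to S^{\fg_i}$ is bijective.

It follows that $\cS^\fg$ and $\cS^{\fg_i}$ are subbundles of $\cS$. They are $G_i$-equivariant with trivial action of $\fg_i$, so they descend to vector bundles $\cF$ and $\cF_0$ on $Z^{(1)}$. The $f_k$ are $G_i$-invariant, and so we obtain
\begin{equation}\label{eq:twoiso}
\cA_c|_{Z^{(1)}}\cong\sEnd(\cF),\qquad \cF^{\oplus\rho}\cong\cF_0.
\end{equation}

We compute $\cF_0$. Let $\widehat o\subset\Sigma$ be the fiber of Frobenius through $o$; it is the spectrum of an Artinian local ring. Then $\Fr^{-1}(Y^{(1)})=\pi^{-1}(\widehat o)$, and $\cF_0$ is the direct image under Frobenius of a power of $\det V_i$ on $\pi^{-1}(\widehat o)/G_i$. A Grassmann bundle over a local scheme is trivial, so this quotient is $Z\times\widehat o$, and the line bundle is pulled back from some $\cO_Z(d)$. Frobenius maps $\widehat o$ to a reduced point. Therefore $\cF_0$ is a direct sum of copies of $\Fr_*\cO_Z(d)$. By \eqref{eq:twoiso}, the Krull--Schmidt theorem and a comparison of ranks,
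\[
\cF\cong\big(\Fr_*\cO_Z(d)\big)^{\oplus p^{\,n-uv}}.
\]

This isomorphism class is invariant under $T$, so we also have $\cA_1|_{Z^{(1)}}\cong\sEnd(\cF)$. Two vector bundles with isomorphic endomorphism algebras differ by a line bundle. It remains to observe that twisting and dualizing only change $d$. Indeed, by the projection formula and duality for the finite map $\Fr$, with $\omega_Z\cong\cO_Z(-K)$,
\begin{align*}
\Fr_*\cO_Z(d)\otimes\cO(m)&\cong\Fr_*\cO_Z(d+pm),\\
\big(\Fr_*\cO_Z(d)\big)^\vee&\cong\Fr_*\cO_Z((p-1)K-d).\qedhere
\end{align*}
\end{proof}

From now on we write $\cP(m)$ for $\cP|_{Z^{(1)}}\otimes\cO(m)$.

\begin{lemma}\label{lem:vanishing}
If the prime $p$ in Theorem \ref{thm:input} is large enough, the following hold.
\begin{enumerate}
\item[(a)] On every line in $Z^{(1)}$, the bundle $\cP$ is a direct sum of line bundles with degrees in $[e_-,e_+]$.
\item[(b)] The cohomology of $\cP(m)$ is concentrated in degree $0$ if $m\geq-e_+$, and in degree $uv$ if $m<-e_+$.
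\item[(c)] If $Z$ is a projective space, then $\cP|_{Z^{(1)}}$ is a direct sum of line bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
A line $\ell\subset Z$ has conormal bundle $\cO(-1)^{\oplus(K-2)}\oplus\cO^{\oplus(u-1)(v-1)}$. Filter the structure sheaf of $\Fr^{-1}(\ell^{(1)})$ by powers of the ideal of $\ell$. The associated graded sheaf is the symmetric algebra of the conormal bundle modulo $p$-th powers. Hence $\Fr_*\cO_Z(d)|_{\ell^{(1)}}$ has a filtration with quotients $\Fr_*\cO_\ell(d-j)$, where $0\leq j\leq(p-1)(K-2)$ and the mean value of $j$ is $(p-1)(K-2)/2$. Now
\[
\Fr_*\cO_\ell(b)\cong\bigoplus_{k=0}^{p-1}\cO\big(\lfloor(b-k)/p\rfloor\big)
\]
has degree $b+1-p$. So the summands of $\Fr_*\cO_Z(d)|_{\ell^{(1)}}$ have degrees between $\lfloor d/p\rfloor-K+1$ and $\lfloor d/p\rfloor$, and their mean degree is
\begin{equation}\label{eq:slope}
\frac dp-\frac{(p-1)K}{2p}.
\end{equation}

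Take the line joining $I_\lambda$ and $I_\mu$, where $\lambda,\mu\in\cC$ differ by moving one cell. For an equivariant bundle of degree $k$ on this line, the determinants of the two fixed fibers differ by the factor $(T_\lambda/T_\mu)^k$. By Theorem \ref{thm:input}(a), the degree of each $\cP_\tau$ on the line is therefore independent of $p$. By Lemmas \ref{lem:hook} and \ref{lem:abacus}, the degree of $\cP$ is $r^nn!\,s$. Theorem \ref{thm:frobenius} shows that \eqref{eq:slope} equals $p^{-n}\sum_\tau m_\tau\deg\cP_\tau$, which tends to $s$ by Theorem \ref{thm:input}(b). Thus
\[
d/p\longrightarrow s+K/2=e_++1/r.
\]
Since $r\geq2$, for large $p$ we have $\lfloor d/p\rfloor=e_+$. Also every $m_\tau$ is then positive, so each $\cP_\tau|_{Z^{(1)}}$ is a direct summand of a sum of copies of $\Fr_*\cO_Z(d)$.

Part (a) follows because $e_+-K+1=e_-$. For (b), the cohomology of $\Fr_*\cO_Z(d)\otimes\cO(m)$ is that of $\cO_Z(d+pm)$. By Kempf vanishing and Serre duality, it is concentrated in degree $0$ if $d+pm\geq0$, and in degree $uv$ if $d+pm\leq-K$. For large $p$ these inequalities hold for all $m\geq-e_+$ and all $m<-e_+$ respectively. For (c), a polynomial ring is graded free over its subring of $p$-th powers, so on a projective space $\Fr_*\cO_Z(d)$ is a sum of line bundles. The same is true of its direct summands, by the Krull--Schmidt theorem.
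\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p$ as in Lemma \ref{lem:vanishing}.

(1) Following \cite{GKX}, consider the Harder--Narasimhan filtration of $\cP$ on the line joining $I_\lambda$ and $I_\mu$. It is canonical, hence $(T\times\Gamma_n)$-equivariant. By Lemma \ref{lem:vanishing}(a), its quotients are $\cO(k)\otimes F_k$ for $e_-\leq k\leq e_+$, where the $F_k$ are representations of $T\times\Gamma_n$. Denote their Frobenius characteristics by the same letters. Taking the two fixed fibers gives
\[
H_\lambda=\sum_{k=e_-}^{e_+}T_\lambda^kF_k,\qquad H_\mu=\sum_{k=e_-}^{e_+}T_\mu^kF_k.
\]
Therefore
\[
\frac{z^eH_\mu-H_\lambda}{z-1}=\sum_{k=e_-}^{e_+}\frac{z^e-z^k}{z-1}\,T_\mu^kF_k,
\]
which is Schur positive for $e\geq e_+$ and Schur negative for $e\leq e_-$.

Exchanging $\lambda$ and $\mu$ only multiplies this quotient by a monomial. So for the necessity we may take $\lambda=\lambda_S$ with $S=\{u+1,\ldots,K\}$, and let $\mu$ be obtained by replacing $u+1$ with $u$. Apply $\Hilb$ and set $t=q^{-1}$. Then $z=q^\Delta$ with $\Delta=c_{u+1}-c_u>0$. By Lemma \ref{lem:abacus}, passing from $\mu$ to $\lambda$ increases $\beta$ by $s\Delta$, and it increases the sum of the elements of $\Hook$ by $(K-2)\Delta$. By Lemma \ref{lem:hook}, the largest and the smallest exponent of $q$ increase by
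\[
\Big(s+\frac{K-2}2\Big)\Delta=\Big(e_+-1+\frac1r\Big)\Delta
\quad\text{and}\quad
\Big(s-\frac{K-2}2\Big)\Delta=\Big(e_-+\frac1r\Big)\Delta
\]
respectively. If $e<e_+$, the highest term of $\Hilb(z^eH_\mu-H_\lambda)$ is thus negative, and it stays negative after division by $q^\Delta-1$. If $e>e_-$, the lowest term is negative, and it becomes positive after this division. So the quotient is not Schur positive in the first case and not Schur negative in the second.

(2) The cotangent space of $Z^{(1)}$ at $I_\lambda$ has weights $w_\blacksquare/w_\square$, for $\square\in\mathrm{Rem}(\lambda)$ and $\blacksquare\in\mathrm{Add}(\lambda)$. By the localization formula in equivariant $K$-theory, $I_m$ is the bigraded Frobenius characteristic of $\sum_k(-1)^kH^k(Z^{(1)},\cP(m))$. The positivity statements follow from Lemma \ref{lem:vanishing}(b). In particular $\Hilb(I_m)$ is a Laurent polynomial, so Lemma \ref{lem:limit} gives \eqref{eq:dim}.

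(3) Here $Z\cong\mathbb P^D$. The $D+1$ monomials $T_\lambda$ are distinct, so the $M_j$ are uniquely determined. By Lemma \ref{lem:vanishing}(a) and (c), the bundle $\cP|_{Z^{(1)}}$ is a sum of line bundles $\cO(e_+-j)$ with $0\leq j\leq D$. As in part (1), its Harder--Narasimhan quotients are the tensor products of these line bundles with representations of $T\times\Gamma_n$. Taking fibers shows that these representations have Frobenius characteristics $M_j$. Hence each $M_j$ is Schur positive. Finally, counting the sections of $\cP(m-e_+)$ and using \eqref{eq:dim}, we obtain
\[
\frac{\sum_{j=0}^D\dim M_j\;y^j}{(1-y)^{D+1}}
=\sum_{m\geq0}\dim I_{m-e_+}\;y^m
=\frac{r^nn!}{r^DD!}\sum_{m\geq0}(rm+1)^Dy^m.
\]
Comparison with \eqref{eq:euler} completes the proof.
\end{proof}

\end{document}
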